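# Embedded eigenvalues in crossed electric and magnetic fields: counterexamples and the sharp support condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that the planar Schrödinger operator with crossed constant electric and magnetic fields and a decaying real potential has no eigenvalues. We disprove this conjecture with smooth compactly supported potentials, for all field strengths and at every energy. We also determine which domains can support such a potential. They are exactly the domains containing two points separated by a positive multiple of the drift vector of one cyclotron period. In three dimensions, by contrast, no bounded compactly supported potential produces an eigenvalue.

## 1. Introduction

Let $B,\epsilon>0$ and $D=-i\nabla$. The magnetic Stark Hamiltonian on $L^2(\mathbb R^2)$ is
$$H=H_0+V,\qquad H_0=(D_x-By)^2+D_y^2+\epsilon x .$$
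For a bounded real potential $V$ decaying at infinity, the essential spectrum of $H$ is $\mathbb R$. Every eigenvalue is therefore embedded.

**Conjecture.** *$H$ has no eigenvalues.*

Dimassi and Petkov [DP1, DP2] state this conjecture and attribute it to the physics literature. Dimassi, Kawamoto and Petkov [DKP] call it "an open and challenging problem".

### Previous results

The following are known under suitable regularity and decay assumptions.

- There are at most finitely many eigenvalues [DP2]. Asch, Bourget and Meresse [ABM] prove this, and the absence of singular continuous spectrum, for bounded $V$ with bounded derivatives and $\nabla V\to0$.
- There are no eigenvalues if $\epsilon+\partial_xV>0$ [DP1], or if $\epsilon$ is large in terms of $V$ [AK].
- There are no eigenvalues if $V$ is supported in a strip $|y|\le\eta_0$, where $\eta_0$ is small in terms of weighted norms of $V$ and $\partial_xV$ [DKP].

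Further sufficient conditions appear in [ADF, AT]. A single point interaction is studied in [GM, HL]. See [KY] for recent references. To our knowledge no counterexample was known, nor any condition on the support that excludes eigenvalues regardless of the size of $V$.

### New results

A classical particle governed by $H_0$ has cyclotron period $\pi/B$ and drifts parallel to $\mathbf e=(0,1)$ with speed $\epsilon/B$. In one period it drifts a distance
$$L=\pi\epsilon/B^2 .$$

**Theorem 1.** *Let $B,\epsilon>0$ and $\lambda\in\mathbb R$. Let $a,a'\in\mathbb R^2$ satisfy $a-a'=mL\mathbf e$ for an integer $m\ge1$. For every open set $\Omega\supset\{a,a'\}$ there are a real $V\in C_c^\infty(\Omega)$ and a Schwartz function $u\neq0$ such that $(H_0+V)u=\lambda u$.*

**Theorem 2.** *Let $\Omega\subset\mathbb R^2$ be an open set which is connected, or whose components are all simply connected. Suppose that $\Omega\cap(\Omega+mL\mathbf e)=\emptyset$ for every integer $m\ge1$. If $V$ is bounded, possibly complex, and compactly supported in $\Omega$, then $H_0+V$ has no real eigenvalues.*

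Thus the conjecture is false. For every connected open set $\Omega$, the two theorems give a complete alternative. If $\Omega$ meets one of its translates $\Omega+mL\mathbf e$, every real number is an eigenvalue for some real $V\in C_c^\infty(\Omega)$. Otherwise no such $V$ produces an eigenvalue, and by [ABM, Theorem 1.1] the spectrum is purely absolutely continuous.

In particular, the conjecture holds for all potentials compactly supported in the strip $\{0<y<w\}$ **if and only if $w\le\pi\epsilon/B^2$**. For compactly supported potentials, this replaces the $V$-dependent width of [DKP] by the optimal universal one. The result of [DKP] also covers potentials that merely decay in $x$, which we do not treat.

**Theorem 3.** *If $V$ is bounded and compactly supported in $\mathbb R^3$, then $H_0+D_{x_3}^2+V$ has no real eigenvalues in $L^2(\mathbb R^3)$.*

### Method

We start from the idea of [ABM]. The free propagator over a cyclotron period is a phase space translation, and one exploits this by integrating the dynamics over the period. In [ABM] observables are integrated, and the result is a compact operator. We integrate a state, namely a point source, and obtain a rapidly decreasing solution with exactly two singularities (Section 3).

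We then smooth out the singularities and read off the potential, in the spirit of von Neumann and Wigner [vNW]. The difficulty is to make the potential real and compactly supported. For this we use the Nash–Gromov method of inverting an underdetermined operator by a differential operator [G, §2.3] (Section 4).

Theorems 2 and 3 follow from uniqueness arguments for an entire function (Sections 5 and 6).

## 2. Preliminaries

By scaling we may take $B=1$, so that $L=\pi\epsilon$. After conjugation by $e^{i(xy-\epsilon y/2)}$,
$$H_0=(D-A)^2+\epsilon x=D_x^2+(D_y+x)^2-\epsilon D_y+\epsilon^2/4,\qquad A=(0,\epsilon/2-x).$$
Fix $\lambda\in\mathbb R$ and put $P=H_0-\lambda$. The transform $\hat u(x,k)=\int e^{-iky}u(x,y)\,dy$ turns $P$ into
$$P(k)=D_x^2+(x+k)^2-1-2\nu(k),\qquad \nu(k)=\tfrac12\big(\epsilon k+\lambda-1-\epsilon^2/4\big).\tag{1}$$

In the variables $(x+k,k)$ this is a harmonic oscillator plus an affine function of $k$. Hence $e^{-itP}$ is a continuous group on the Schwartz space $\mathcal S$, and by duality on $\mathcal S'$. The eigenvalues of $P(k)$ are $2j-2\nu(k)$ with $j\in\mathbb N_0$, so $e^{-i\pi P(k)}=e^{2\pi i\nu(k)}$. Equivalently,
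$$(e^{-i\pi P}u)(q)=e^{2\pi i\nu(0)}\,u(q+L\mathbf e).\tag{2}$$

Pairings $\langle\cdot,\cdot\rangle$ are antilinear in the first argument. The current $J(u)=\operatorname{Im}\big(\bar u(\nabla-iA)u\big)$ satisfies
$$\operatorname{div}J(u)=-\operatorname{Im}(\bar uPu).\tag{3}$$
If $Pu=0$ in a punctured disc, the flux of $J(u)$ through a circle around the puncture is therefore independent of the circle. We call it the *flux of $u$* at that point.

We use three standard elliptic facts.

**(E1)** Solutions of $Pv=0$ in an open set are real analytic. If they converge as distributions, they converge in $C^\infty$.

**(E2)** If $U$ is open and $g\in\mathcal E'(U)$, then $g=Pw+g_1$ with $w\in\mathcal E'(U)$ and $g_1\in C_c^\infty(U)$. To see this, apply a parametrix to $g$ and cut off.

**(E3)** Let $z$ be the complex coordinate centred at $a$, and let $c_0\ne0$. If $Pv=c_0\delta_a$ near $a$, then $v=-\frac{c_0}{2\pi}\log|z|+O(1)$. If $n\ge2$ and, near $a$, $Pv$ equals $c_0\partial_{\bar z}^n\delta_a$ plus a combination of lower derivatives of $\delta_a$, then for some $c\neq0$
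$$\partial^\alpha\big(v-c\,\bar z^{-n}\big)=O\big(|z|^{1-n-|\alpha|}\big)\quad\text{as }z\to0,\ \text{for all }\alpha.\tag{4}$$

Indeed, a parametrix of $P$ has symbol $|\xi|^{-2}$ modulo $S^{-3}$ for large $\xi$. The leading symbol gives the displayed terms. The remainder is an oscillatory integral in two variables with amplitude in $S^{n-3}$. It is bounded if $n=0$ and obeys (4) if $n\ge2$.

When (4) holds for some $n\ge2$ and $c\ne0$, we say that $v$ has a *pole* at $a$.

## 3. A decaying solution with two poles

Let $a,a',m$ be as in Theorem 1 and put $\ell=mL$. Define
$$M=e^{-im\pi P},\qquad R=i\int_0^{m\pi}e^{-itP}\,dt,\qquad S=\frac{R-R^*}{2i}.$$
These operators are continuous on $\mathcal S$, $L^2$ and $\mathcal S'$, and
$$PR=RP=1-M,\qquad PS=SP=\frac{M^{-1}-M}{2i}.\tag{5}$$
By (2), $M$ is a constant phase times a translation, and it moves supports by $-\ell\mathbf e$.

Let $\Sigma$ be the open horizontal strip of width $\ell$ centred at $a$. If $g\in\mathcal E'(\Sigma)$, or if $g\in L^2(\Sigma)$ is extended by zero, then $M^{\pm1}g=0$ in $\Sigma$. Hence
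$$PSg=SPg=0\quad\text{in }\Sigma.\tag{6}$$
In particular $Sg$ is smooth in $\Sigma$, and we may define
$$Q(g,h)=\langle g,Sh\rangle,\qquad g,h\in\mathcal E'(\Sigma).$$
Let $\mathcal E_a$ be the space of distributions supported at $a$.

**Lemma 4.** *The form $Q$ is Hermitian, and $Q(g,g)$ takes both positive and negative values on $\mathcal E_a$.*

*Proof.* Let $\mathcal N=\{v\in L^2(\Sigma):Pv=0\text{ in }\Sigma\}$, and let $\Pi$ be the orthogonal projection onto this closed subspace. By (6), the bounded self-adjoint operator $S_\Sigma=1_\Sigma S1_\Sigma$ has range in $\mathcal N$. Thus $S_\Sigma=S_\Sigma\Pi$.

For $g\in\mathcal E'(\Sigma)$ write $g=Pw+g_1$ as in (E2), and put $v_g=\Pi g_1$. Then $\langle g,v\rangle=\langle v_g,v\rangle$ for all $v\in\mathcal N$, so $v_g$ is determined by $g$ and is linear in $g$. By (6), $Sg=Sg_1=S_\Sigma v_g$ in $\Sigma$. Therefore
$$Q(g,h)=\langle v_g,S_\Sigma v_h\rangle=\langle g_1,Sh_1\rangle,\tag{7}$$
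and $Q$ is Hermitian.

The subspace $\{v_g:g\in\mathcal E_a\}$ is dense in $\mathcal N$. Indeed, a function in $\mathcal N$ orthogonal to it vanishes to infinite order at $a$, and so is zero by (E1).

Suppose that $Q$ is semidefinite on $\mathcal E_a$. By density and (7), it is semidefinite on all of $\mathcal E'(\Sigma)$. Put $S(q,q')=(S\delta_{q'})(q)$. By (5) and (E1), this kernel is continuous on the set $q-q'\ne\pm\ell\mathbf e$, which contains the whole diagonal of $\mathbb R^2\times\mathbb R^2$. The Cauchy–Schwarz inequality gives
$$|S(q,q')|^2\le S(q,q)\,S(q',q'),\qquad q,q'\in\Sigma .$$
By continuity this also holds for $q\in\Sigma$ and $q'$ on the lower edge of $\Sigma$.

Fix such a $q'$ and let $q\to q'+\ell\mathbf e$ within $\Sigma$. The right side stays bounded. The left side tends to infinity, because $S\delta_{q'}$ has a logarithmic singularity at $q'+\ell\mathbf e$ by (5) and (E3). This is a contradiction. ∎

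**Proposition 5.** *There is a solution of $Pu=0$ on $\mathbb R^2\setminus\{a,a'\}$ which equals a Schwartz function outside a compact set, and which has a pole and zero flux at each of $a$ and $a'$.*

*Proof.* Choose $g_\pm\in\mathcal E_a$ with $\pm Q(g_\pm,g_\pm)>0$. Let $n\ge2$ exceed the orders of both. On the affine space $\partial_{\bar z}^n\delta_a+\operatorname{span}(g_+,g_-)$, the continuous real function $Q(g,g)$ takes both signs. Choose $g$ in this space with $Q(g,g)=0$, and put $u=Rg$.

By (5), $Pu=g-Mg$. So $Pu=0$ away from $a$ and $a'$, and $u$ has a pole at both points by (E3).

Let $U$ be a disc centred at $a$ with $\overline U\subset\Sigma$. Write $g=Pw+g_1$ as in (E2), with supports in $U$. Then
$$u=(1-M)w+Rg_1,\qquad Rg_1\in\mathcal S .$$
Thus $u=Rg_1$ outside a compact set, and also near $\partial U$. In $U$ we have $PRg_1=g_1$. By (3) and (7), the flux at $a$ equals
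$$-\operatorname{Im}\langle Rg_1,g_1\rangle=\langle g_1,Sg_1\rangle=Q(g,g)=0 .$$
The sum of the fluxes at $a$ and $a'$ is the flux through an arbitrarily large circle. This is zero by the rapid decay of $u$. ∎

## 4. Replacing a pole by a real potential

**Proposition 6.** *Let $U$ be a disc centred at $a$. Suppose that $Pu=0$ in $U\setminus\{a\}$, and that $u$ has a pole and zero flux at $a$. Then there are $\tilde u\in C^\infty(U)$ and a real $V\in C_c^\infty(U)$ such that $(P+V)\tilde u=0$ in $U$ and $\tilde u=u$ outside a compact subset of $U$.*

*Proof of Theorem 1.* Take $u$ from Proposition 5. Apply Proposition 6 in two disjoint discs in $\Omega$, centred at $a$ and $a'$. The modified function is smooth on $\mathbb R^2$ and equals $u$ outside the discs. It is therefore a Schwartz function, and it is nonzero by (E1). It solves $(P+V)\tilde u=0$, where $V$ is the sum of the two potentials. ∎

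To prove Proposition 6 we use the following form of the Nash–Moser theorem.

**Theorem** (Hamilton [H, Part III, Theorem 1.1.3]). *Let $\mathcal P$ be a smooth tame map from an open subset of a tame Fréchet space to a tame Fréchet space. If its derivative has a smooth tame family of right inverses, then $\mathcal P$ is locally surjective.*

For a compact manifold with boundary $\mathcal B$, let $C_0^\infty(\mathcal B)$ denote the real smooth functions vanishing to infinite order on $\partial\mathcal B$. The spaces $C^\infty(\mathcal B)$ and $C_0^\infty(\mathcal B)$ are tame. Nonlinear differential operators are smooth tame maps [H, Part II, §§1.3 and 2.2].

*Proof of Proposition 6.*

**Step 1: reduction to a first order equation.** Write $z=re^{i\theta}$ and $r=\eta e^t$, where $\eta>0$ will be small. Pass to the symmetric gauge centred at $a$. This preserves the pole and the flux, and gives
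$$P=r^{-2}\big[D_t^2+(D_\theta+r^2/2)^2\big]+\epsilon x-\lambda .$$

In the rest of this proof, $\nabla$, $\operatorname{div}$ and dot products refer to the metric $dt^2+d\theta^2$. We write $\nabla^\perp\psi=(-\psi_\theta,\psi_t)$. A *phase* is a real function $\phi$ such that $\phi-\theta$ is smooth and single valued. With $n$ the order of the pole, put
$$Y_\eta(\phi)=\nabla\phi+\frac{\eta^2e^{2t}}{2n}\,\partial_\theta .$$
For $v=\rho e^{in\phi}$ with $\rho>0$,
$$\operatorname{Im}(\bar vPv)=-n\,r^{-2}\operatorname{div}\big(\rho^2Y_\eta(\phi)\big).\tag{8}$$

Fix a smooth $G:\mathbb R\to\mathbb R$ with $G'>0$ and $G'(t)=e^{-2n|t|}$ for $|t|\ge1$. Suppose that a phase $\phi$ and a smooth real function $\psi$ satisfy
$$\nabla\psi\cdot Y_\eta(\phi)=0,\qquad \nabla^\perp\psi\cdot Y_\eta(\phi)>0.\tag{9}$$
Then there is a unique smooth $\rho>0$ with
$$\rho^2\,Y_\eta(\phi)=\nabla^\perp\big(G(\psi)\big).\tag{10}$$
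By (8), $Pv/v$ is then real for $v=\rho e^{in\phi}$.

We first put $u$ in this form on $3\le t\le6$. By (4), $c^{-1}\eta^nu\to e^{-nt}e^{in\theta}$ there in $C^\infty$ as $\eta\to0$. So for small $\eta$,
$$c^{-1}\eta^nu=\rho^{\rm ex}e^{in\phi^{\rm ex}},\qquad \rho^{\rm ex}\to e^{-nt},\qquad\phi^{\rm ex}\to\theta .$$
The field $(\rho^{\rm ex})^2Y_\eta(\phi^{\rm ex})$ is divergence free and has zero flux. It therefore equals $\nabla^\perp\Psi$ for a single valued $\Psi$, which we normalise so that $\Psi\to G(t)$. Put $\psi^{\rm ex}=G^{-1}(\Psi)$. Then $\psi^{\rm ex}\to t$ in $C^\infty$, and $(\phi^{\rm ex},\psi^{\rm ex},\rho^{\rm ex})$ satisfies (9) and (10).

We claim that it suffices to solve (9) on $Z=[-10,6]\times\mathbb R/2\pi\mathbb Z$, for one small $\eta$, subject to
$$(\phi,\psi)=(\phi^{\rm ex},\psi^{\rm ex})\ \text{ for }t\ge5,\qquad(\phi,\psi)=(\theta,t)\ \text{ for }t\le-9.\tag{11}$$
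Indeed, let $v=\rho e^{in\phi}$ with $\rho$ given by (10). Then $v=c^{-1}\eta^nu$ for $t\ge5$. For $t\le-9$,
$$v=z^nf(r^2),\qquad f(\sigma)=\eta^{-n}\Big(1+\frac{\sigma}{2n}\Big)^{-1/2}.$$
Extend $v$ to the centre by this formula. In that region
$$Pv=z^n\Big[-4r^2f''-4(n+1)f'+\big(n+r^2/4+\epsilon x-\lambda\big)f\Big].$$
So $V=-Pv/v$ is real and smooth, including at $z=0$, and it vanishes for $t\ge5$. The function $\tilde u=c\eta^{-n}v$, continued by $u$ for $t\ge5$, has the required properties.

**Step 2: a nondegenerate solution for $\eta=0$.** Let $X,Y$ be pointwise independent vector fields. Write $[X,Y]=\alpha X+\beta Y$ and put
$$\kappa(X,Y)=X\alpha+Y\beta .$$
Expanding the left side below shows that, for every function $h$,
$$X(\alpha h-Yh)+Y(\beta h+Xh)=\kappa(X,Y)\,h.\tag{12}$$
Where $\kappa\ne0$, the operator $(f,g)\mapsto Xf+Yg$ thus has a right inverse which is a differential operator. The obvious solution $(\theta,t)$ of (9) has $\kappa(\nabla t,\nabla\theta)=0$, so we deform it.

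Take $\chi\in C_c^\infty(-3,3)$ with $\chi=1$ on $[-2,2]$. For small $s>0$ set
$$p_0=\chi(t)\big(t\cos\theta-\tfrac1{16}\sin2\theta\big),\qquad p(t,\theta)=p_0(t,\theta)-p_0(-6-t,\theta),\qquad\psi_0=t+sp .$$
Then $\partial_t\psi_0>0$, and $\psi_0=t$ outside $-9<t<3$.

Let $\phi_0$ be the phase with $\nabla\psi_0\cdot\nabla\phi_0=0$ and $\phi_0=\theta$ for $t\ge3$. Its level curves solve $d\theta/dt=\partial_\theta\psi_0/\partial_t\psi_0$. The right side is odd under $t\mapsto-6-t$, so each level curve is symmetric under this reflection. Hence
$$\phi_0=\theta\quad\text{also for }t\le-9.\tag{13}$$

In $C^\infty(Z)$ we have $\phi_0=\theta+s\phi_1+O(s^2)$, where $\partial_t\phi_1=-p_\theta$. Therefore
$$[\nabla\psi_0,\nabla\phi_0]=-2s\,(p_{t\theta}\,\partial_t+p_{\theta\theta}\,\partial_\theta)+O(s^2),$$
$$\kappa(\nabla\psi_0,\nabla\phi_0)=-2s\,(p_{tt\theta}+p_{\theta\theta\theta})+O(s^2).$$
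On the closed band $\mathcal B=\{|t-\sin\theta|\le\frac14\}$,
$$p_{tt\theta}+p_{\theta\theta\theta}=t\sin\theta+\tfrac12\cos2\theta=\tfrac12+(t-\sin\theta)\sin\theta\ge\tfrac14 .$$
Fix $s>0$ so small that $\kappa(\nabla\psi_0,\nabla\phi_0)\ne0$ on $\mathcal B$ and $\nabla^\perp\psi_0\cdot\nabla\phi_0>0$ on $Z$.

**Step 3: removing small errors on $\mathcal B$.** We prove the following statement. If $(Y,E)$ is close enough to $(\nabla\phi_0,0)$ in $C^\infty(\mathcal B;\mathbb R^2)\times C_0^\infty(\mathcal B)$, then there are $f,g\in C_0^\infty(\mathcal B)$ with
$$\nabla(\psi_0+g)\cdot(Y+\nabla f)-\nabla\psi_0\cdot Y=E,\qquad\nabla^\perp(\psi_0+g)\cdot(Y+\nabla f)>0.\tag{14}$$

Write $\tilde X=\nabla(\psi_0+g)$ and $\tilde Y=Y+\nabla f$. Consider
$$\mathcal P(Y,f,g)=\big(Y,\ \tilde X\cdot\tilde Y-\nabla\psi_0\cdot Y\big)\in C^\infty(\mathcal B;\mathbb R^2)\times C_0^\infty(\mathcal B).$$
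We define $\mathcal P$ on the open set of $(Y,f,g)$ for which, throughout $\mathcal B$, the inequality in (14) holds and $\kappa(\tilde X,\tilde Y)\ne0$. By Step 2 this set contains $(\nabla\phi_0,0,0)$, whose image is $(\nabla\phi_0,0)$. The derivative of $\mathcal P$ is
$$(\dot Y,\dot f,\dot g)\mapsto\big(\dot Y,\ \nabla g\cdot\dot Y+\tilde X\dot f+\tilde Y\dot g\big).$$
By (12), a preimage of $(\dot Y,\dot E)$ is obtained by setting
$$h=\frac{\dot E-\nabla g\cdot\dot Y}{\kappa},\qquad\dot f=\alpha h-\tilde Yh,\qquad\dot g=\beta h+\tilde Xh,$$
where $\alpha,\beta,\kappa$ belong to the pair $(\tilde X,\tilde Y)$. The functions $h,\dot f,\dot g$ lie in $C_0^\infty(\mathcal B)$.

Both $\mathcal P$ and this family of right inverses are nonlinear differential operators in their arguments, so they are smooth tame. Hamilton's theorem gives (14).

**Step 4: gluing.** Using a fixed cutoff in $t$, interpolate between $\psi_0$ for $t\le4$ and $\psi^{\rm ex}$ for $t\ge5$. Call the result $\psi_\eta$. Then $\psi_\eta\to\psi_0$ in $C^\infty(Z)$, so $\partial_t\psi_\eta>0$ for small $\eta$.

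The equation $\nabla\psi_\eta\cdot Y_\eta(\phi)=0$ is a linear transport equation for $\phi$, and all its characteristics cross $Z$ from end to end. Let $\phi^+$ solve it with data $\phi^{\rm ex}$ at $t=6$. Let $\phi^-$ solve it with data $\theta$ at $t=-10$.

By uniqueness, $\phi^+=\phi^{\rm ex}$ for $t\ge5$ and $\phi^-=\theta$ for $t\le-9$. By (13) and continuous dependence on coefficients and data, both $\phi^+$ and $\phi^-$ tend to $\phi_0$ in $C^\infty(Z)$.

Using a fixed cutoff in $t-\sin\theta$, interpolate between $\phi^-$ for $t-\sin\theta\le-\frac18$ and $\phi^+$ for $t-\sin\theta\ge\frac18$. Call the result $\phi_\eta$. For small $\eta$, the pair $(\phi_\eta,\psi_\eta)$ satisfies (11) and the inequality in (9). The error
$$E_\eta=\nabla\psi_\eta\cdot Y_\eta(\phi_\eta)$$
is supported in the interior of $\mathcal B$ and tends to zero in $C^\infty$.

On $\mathcal B$ we have $\psi_\eta=\psi_0$ and $Y_\eta(\phi_\eta)\to\nabla\phi_0$. So for small $\eta$, Step 3 applies to $(Y,E)=(Y_\eta(\phi_\eta),-E_\eta)$. Extend the resulting $f,g$ by zero. Then $(\phi_\eta+f,\psi_\eta+g)$ is smooth and satisfies (9) and (11). By Step 1, the proof is complete. ∎

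## 5. Absence of eigenvalues: proof of Theorem 2

Let $\Phi_\nu(x)=e^{-x^2/2}\mathrm H_\nu(x)$, where $\mathrm H_\nu$ is the Hermite function of degree $\nu$ [Le, Chapter 10]. It is entire in $(\nu,x)$ and solves $-\Phi''+x^2\Phi=(2\nu+1)\Phi$. It spans the solutions that are square integrable near $+\infty$, and it belongs to $L^2(\mathbb R)$ exactly when $\nu\in\mathbb N_0$. Moreover,
$$\mathrm H_\nu(x)=\frac{2^\nu}{\sqrt\pi}\int_{\mathbb R}(x+is)^\nu e^{-s^2}\,ds\qquad(x>0),\tag{15}$$
since both sides solve Hermite's equation and are asymptotic to $(2x)^\nu$ at $+\infty$.

Suppose that $(P+V)u=0$, with $u\in L^2$ and $V$ bounded and compactly supported. Put $f=-Vu$ and choose $d$ with $\operatorname{supp}V\subset\{|x|\le d\}$. Define the entire function
$$F(k)=\int\Phi_{\nu(k)}(x+k)\,\hat f(x,k)\,dx .$$
Let $k_j$ be the solution of $\nu(k_j)=j$. By (1), $k_{j+1}-k_j=2\pi/L$.

**Lemma 7.** *(a) $F(k_j)=0$ for all $j\in\mathbb N_0$. (b) If $F\equiv0$, then $u=0$.*

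*Proof.* For almost every real $k$ we have $\hat u(\cdot,k)\in L^2(\mathbb R)$ and $P(k)\hat u=\hat f$. Hence
$$2\big(j-\nu(k)\big)\int\Phi_j(x+k)\,\hat u(x,k)\,dx=\int\Phi_j(x+k)\,\hat f(x,k)\,dx .$$
The integral on the left is in $L^2(dk)$, and the right side is continuous in $k$. Since $(k-k_j)^{-1}$ is not locally square integrable, the right side vanishes at $k_j$. This proves (a).

For (b), take $k$ as above with $\nu(k)\notin\mathbb N_0$. Consider the Wronskian of $\hat u(\cdot,k)$ and $\Phi_{\nu(k)}(\cdot+k)$. It vanishes for $x>d$, because both functions are square integrable solutions there. Across $[-d,d]$ it changes by $\pm F(k)=0$.

So for $x<-d$, $\hat u(\cdot,k)$ is a multiple of $\Phi_{\nu(k)}(\cdot+k)$. That function is not square integrable near $-\infty$, so the multiple is zero. Thus $u=0$ on the half-plane $x<-d$.

Finally, $u\in H^2_{\rm loc}$, and $|\Delta u|\le C(|u|+|\nabla u|)$ on each compact set. A solution of this inequality that vanishes on a nonempty open set vanishes everywhere [Hö, §17.2]. ∎

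To pass from (a) to (b), we write $F$ as a Laplace transform.

**Lemma 8.** *There are continuous functions $b_0(x)$ and $b(x,\tau)$, defined for $|x|\le d$ and $\tau\in\mathbb C$, such that $b$ is entire in $\tau$,*
$$|b(x,\tau)|\le C\exp\big((d+1)|\operatorname{Re}\tau|+C|\operatorname{Im}\tau|^2\big),\tag{16}$$
*and, for real $k>d+1$,*
$$\Phi_{\nu(k)}(x+k)=N(k)\,e^{-kx}\Big(b_0(x)+\int_0^\infty e^{-k\tau}b(x,\tau)\,d\tau\Big),\qquad N(k)=(2k)^{\nu(k)}e^{-k^2/2}.$$

*Proof.* By (15),
$$\Phi_{\nu(k)}(x+k)=N(k)\,e^{-kx}\,\frac{e^{-x^2/2}}{\sqrt\pi}\int_{\mathbb R}\mu_{x+is}(k)\,e^{-s^2}ds,\qquad\mu_\sigma(k)=\Big(1+\frac\sigma k\Big)^{\nu(k)}.$$
With the principal branch, $\mu_\sigma$ is holomorphic outside the segment $[-\sigma,0]$. Because $\nu$ is affine, it is also holomorphic at infinity, with value $e^{\epsilon\sigma/2}$.

Let $\sigma=x+is$. Let $\Gamma_s$ be the positively oriented boundary of the rectangle $|\operatorname{Re}\omega|\le d+1$, $|\operatorname{Im}\omega|\le|s|+1$. On $\Gamma_s$, both $|\omega|$ and $|\omega+\sigma|$ lie between $1$ and $C(1+|s|)$. Hence
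$$\int_{\Gamma_s}|\mu_\sigma(\omega)|\,|d\omega|\le Ce^{C(1+|s|)\log(2+|s|)}\le C'e^{s^2/2}.\tag{17}$$
For real $k>d+1$, Cauchy's formula in the exterior of $\Gamma_s$ gives
$$\mu_\sigma(k)=e^{\epsilon\sigma/2}+\frac1{2\pi i}\oint_{\Gamma_s}\frac{\mu_\sigma(\omega)}{k-\omega}\,d\omega,\qquad\text{where}\quad\frac1{k-\omega}=\int_0^\infty e^{-k\tau}e^{\omega\tau}d\tau .$$
The term $e^{\epsilon\sigma/2}$ produces $b_0$. The other term produces
$$b(x,\tau)=\frac{e^{-x^2/2}}{2\pi i\sqrt\pi}\int_{\mathbb R}e^{-s^2}\oint_{\Gamma_s}e^{\omega\tau}\mu_{x+is}(\omega)\,d\omega\,ds .$$
On $\Gamma_s$ we have $|e^{\omega\tau}|\le e^{(d+1)|\operatorname{Re}\tau|+(|s|+1)|\operatorname{Im}\tau|}$. Together with (17), this gives (16) and the stated regularity, and it justifies the use of Fubini's theorem. ∎

*Proof of Theorem 2.* Identify $(x,y)$ with $z=x+iy$, and put $w(\zeta)=e^{-2\pi\zeta/L}$. The hypothesis says that $w$ is injective on $\Omega$.

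**Covering the support.** We claim that $\operatorname{supp}V$ lies in a finite union $K$ of disjoint closed smooth Jordan domains $K_l$, with $w$ injective on $K$.

If the components of $\Omega$ are simply connected, take one sufficiently large Jordan domain in each of the finitely many components that meet $\operatorname{supp}V$.

If $\Omega$ is connected, enclose $\operatorname{supp}V$ in a compact, connected, smoothly bounded subset of $\Omega$. Let $K$ be the closed Jordan domain bounded by its outer boundary curve. This curve is disjoint from its translates by $imL$, $m\neq0$. It cannot enclose or be enclosed by one of them, since the enclosed areas are equal. So $K$ is disjoint from its translates, which proves the claim.

**Paths to infinity.** The sets $w(K_l)$ are disjoint closed smooth Jordan domains in $\mathbb C\setminus\{0\}$. Join each of them to $0$ by a smooth simple arc that is radial near $0$. Choose the arcs to meet one another only at $0$, and to meet $w(K)$ only at their initial points. The union $W$ of $w(K)$ and the arcs is compact and has connected complement.

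Lift the $l$-th arc under $w$ to a path $\gamma_l$ starting on $\partial K_l$. This path ends in a horizontal ray going to $+\infty$. The map $w$ is a homeomorphism from $T=K\cup\bigcup_l\gamma_l$ onto $W\setminus\{0\}$.

For $z\in K_l$, let $\gamma_z$ run within $K_l$ from $z$ to the initial point of $\gamma_l$, and then along $\gamma_l$. For the first part, use the image of a straight segment under a fixed diffeomorphism from the closed disc to $K_l$. Its length is then uniformly bounded.

**A bounded functional.** Fix $j_0\in\mathbb N_0$ with $k_*:=k_{j_0}>d+1$. For continuous $h$ on $T$ with $\|h\|_*:=\sup_T|e^{k_*\zeta}h(\zeta)|<\infty$, define
$$\Lambda(h)=\iint_Kf(x,y)\Big(b_0(x)h(z)+\int_{\gamma_z}h(\zeta)\,b(x,\zeta-z)\,d\zeta\Big)dx\,dy .$$
By (16), $|\Lambda(h)|\le C\|h\|_*$.

For $h(\zeta)=e^{-k\zeta}$ with real $k\ge k_*$, Cauchy's theorem and (16) allow us to replace $\gamma_z$ by the ray $z+[0,\infty)$. Lemma 8 then gives
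$$F(k)=N(k)\,\Lambda(e^{-k\zeta}).$$
Since $e^{-k_{j_0+j}\zeta}=e^{-k_*\zeta}w(\zeta)^j$, Lemma 7(a) shows that
$$\Lambda\big(e^{-k_*\zeta}\,p(w(\zeta))\big)=0\quad\text{for every polynomial }p.$$

**Approximation.** Let $k>k_*$ be real. Regard $e^{-(k-k_*)\zeta}$, for $\zeta\in T$, as a function of $w\in W$, with value $0$ at $w=0$. It is continuous on $W$ and holomorphic in the interior. Since $\mathbb C\setminus W$ is connected, Mergelyan's theorem [R, Theorem 20.5] shows that it is a uniform limit of polynomials on $W$.

Therefore $e^{-k\zeta}$ is a limit in $\|\cdot\|_*$ of functions annihilated by $\Lambda$. So $F(k)=0$ for all real $k>k_*$. As $F$ is entire, $F\equiv0$, and Lemma 7(b) gives $u=0$. ∎

## 6. Three dimensions: proof of Theorem 3

Suppose that $(P+D_{x_3}^2+V)u=0$ with $u\in L^2(\mathbb R^3)$, and put $f=-Vu$. Take the Fourier transform in $(y,x_3)$, with dual variables $(k,\xi)$. This gives the operator (1) with $\nu(k)$ replaced by $\nu(k)-\xi^2/2$. Define the entire function
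$$F(k,\xi)=\int\Phi_{\nu(k)-\xi^2/2}(x+k)\,\hat f(x,k,\xi)\,dx .$$
The proof of Lemma 7(a) shows that $F(k_j+\xi^2/\epsilon,\xi)=0$ for real $\xi$. By analyticity this holds for all complex $\xi$. In other words,
$$F(k,\xi)=0\quad\text{whenever }(k,\xi)\in\mathbb C^2\text{ and }\nu(k)-\xi^2/2\in\mathbb N_0 .\tag{18}$$

Fix a real $k$ and an integer $j_0>\max(1,\nu(k))$. For $\operatorname{Re}\mu\ge j_0$ define the holomorphic function
$$\Theta(\mu)=\frac{F\big(k,\ i\sqrt{2(\mu-\nu(k))}\big)}{2^\mu\,\Gamma\big(\frac{1+\mu}2\big)} .$$
The Hermite function in the numerator has degree $\mu$. By (18), $\Theta$ vanishes at every integer $\mu\ge j_0$.

To estimate $\Theta$, we use the values
$$\Phi_\mu(0)=\frac{2^\mu}{\sqrt\pi}\,\Gamma\Big(\frac{1+\mu}2\Big)\cos\frac{\pi\mu}2,\qquad\Phi_\mu'(0)=\frac{2^{\mu+1}}{\sqrt\pi}\,\Gamma\Big(1+\frac\mu2\Big)\sin\frac{\pi\mu}2 .$$
On bounded intervals, Gronwall's inequality gives
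$$|\Phi_\mu(x)|\le Ce^{C\sqrt{|\mu|}}\big(|\Phi_\mu(0)|+|\Phi_\mu'(0)|\big).$$
The quotient $\Gamma(1+\frac\mu2)/\Gamma(\frac{1+\mu}2)$ is $O(|\mu|^{1/2})$. Since $f$ has compact support, $\int|\hat f(x,k,\xi)|\,dx\le Ce^{C|\xi|}$. Combining these bounds,
$$|\Theta(\mu)|\le C\exp\Big(\frac\pi2|\operatorname{Im}\mu|+C\sqrt{|\mu|}\Big).$$

Carlson's theorem [T, §5.81] states that a function holomorphic and of exponential type less than $\pi$ in a right half-plane is zero if it vanishes at the integers there. Hence $\Theta\equiv0$, and so $F(k,\cdot)\equiv0$ for every real $k$. The proof of Lemma 7(b), applied for almost every real $(k,\xi)$, now gives $u=0$. ∎
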